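\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Collapsing domains and weighted cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Rowlett showed that the Neumann eigenvalues of the region under the
graph of $\eps e^{-\phi}$ differ by $O(\eps^2)$ from the eigenvalues of the
drift Laplacian on the base. We prove this with one change of variables and
the min-max principle, by comparing the region with a weighted cylinder whose
height does not depend on $\eps$. The estimate is explicit, holds for every
$\eps>0$, and allows the weight to vanish on the boundary. Examples show that
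the exponent two is optimal and that continuity of the weight at the boundary
is not enough.
\end{abstract}

\maketitle

\section{Introduction}

A Bakry-\'Emery manifold $(M,g,\phi)$ is a Riemannian manifold carrying the
measure $f\,dV_g$, where $f=e^{-\phi}$; see \cite{BE}. Its natural operator is
the drift Laplacian $\Delta_\phi=\Delta-\n\phi\cdot\n$. We take $M$ to be the
interior of a compact manifold whose boundary $\pa M$ may be empty, and we let
$0=\mu_0\le\mu_1\le\cdots$ be the Neumann eigenvalues of $-\Delta_\phi$. Let
$0=\mu_0(\eps)\le\mu_1(\eps)\le\cdots$ be the Neumann eigenvalues of
$-\Delta-\pa_y^2$ on
\[
M_\eps=\{(x,y)\in M\times\R \mid 0<y<\eps f(x)\}.
\]
Lu and Rowlett \cite[Theorem 1]{LR} proved that $\mu_k(\eps)=\mu_k+O(\eps^2)$.
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm1}
Let $\phi\in C^1(M)$, with $f=e^{-\phi}$ and $|\n f|$ bounded. For all
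$k\ge0$ and $\eps>0$,
\begin{equation}\label{main}
\mu_k(\eps)\le\mu_k\le(1+C_k\eps^2)\,\mu_k(\eps),
\qquad
C_k=\sup_M\Big(|\n f|^2+\frac{\mu_k}{\pi^2}f^2\Big).
\end{equation}
In particular, $0\le\mu_k-\mu_k(\eps)\le C_k\,\mu_k\,\eps^2$.
\end{theorem}

The hypotheses hold automatically when $\phi$ is $C^2$ on the compact
manifold. They also allow $f$ to vanish on $\pa M$. In that case we assume, as
the statement in \cite{LR} does, that the spectrum of $\Delta_\phi$ is
discrete. We thus obtain a rate of convergence in \cite[Corollary 1]{LR}.

\begin{cor}\label{cor1}
Let $M\subset\R^n$ be a smooth bounded domain with Dirichlet eigenvalues
$\lambda_1<\lambda_2\le\cdots$ and first eigenfunction $\phi_1$. If
$f=\phi_1^2$, then $\mu_{k-1}(\eps)=\lambda_k-\lambda_1+O(\eps^2)$ for every
$k\ge1$.
\end{cor}

The hypothesis in \cite{LR} is written as $\phi\in C^2(M)$ and
$e^{-\phi}\in C(M\cup\pa M)$. If differentiability is understood to be
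required only in the interior, then the bound on $\n f$ is a tacit assumption
there; it is used in the proof of \cite[Lemma 3]{LR}. Part (b) of the next
result shows that the theorem would be false if this assumption were omitted.
Part (a) shows that the exponent is optimal.

\begin{theorem}\label{thm2}
Let $M=(0,1)$.
\begin{enumerate}
\item[(a)] If $f(x)=e^x$, then
$\liminf_{\eps\to0}\eps^{-2}(\mu_1-\mu_1(\eps))>0$.
\item[(b)] If $f(x)=2+x\sin(x^{-2})$, which is smooth on $(0,1]$ and extends
continuously to $[0,1]$, then $\eps^{-2}(\mu_1-\mu_1(\eps))\to\infty$ as
$\eps\to0$.
\end{enumerate}
\end{theorem}

The idea behind Theorem~\ref{thm1} is that the weighted cylinder
$M\times(0,\ell)$ has $k$th eigenvalue exactly $\mu_k$ as soon as
$\ell\le\pi/\sqrt{\mu_k}$. It need not be thin. Stretching its fibers linearly
onto those of $M_\eps$ preserves the measure up to a constant factor, and
because $\ell$ stays fixed, this map lengthens tangent vectors by a factor of
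at most $1+O(\eps^2)$.

We now describe earlier work. The proof in \cite{LR} is an induction on $k$.
It reduces to simple eigenvalues, orthogonalizes the restrictions of
eigenfunctions to the graphs $y=rf(x)$ to get an $O(\eps)$ error, and improves
this to $O(\eps^2)$ with approximate eigenfunctions. The closest later
arguments known to us average over the fibers. Ba\~nuelos \cite[\S4]{Ba} does
this for planar domains between two graphs, and Dai, Sun and Zhang
\cite[\S4]{DSZ} for thin triangles. That method adapts to the present setting.
One has to estimate the energy of the average, bound the $L^2$ norm lost in
averaging, and make sure that the trial space keeps its dimension. Hu
\cite{Hu} combines averaging with a comparison of inverse operators and obtains
a quadratic estimate which is uniform over thin convex domains; his result is
not contained in ours. In the proof below nothing is averaged. The map on trial
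functions is injective and preserves the $L^2$ norm up to a constant factor, so
the only estimate needed is one pointwise inequality.

The ingredients are known. Straightening a thin domain is standard; see Hale
and Raugel \cite{HR}. So is bounding the straightened operator by one with
separated variables; see for instance Krej\v{c}i\v{r}\'ik \cite{Kr}. The
Cauchy-Schwarz step in \eqref{point} occurs in the proof of
\cite[Lemma 3]{LR}. Comparison of eigenvalues through a Lipschitz map that
preserves measure is the contraction principle of Milman \cite{Mi}. What we add
is the choice of the space to which this principle is applied.

In \S\ref{sec2} we recall the min-max principle and the spectrum of a
cylinder. Theorem~\ref{thm1} and Corollary~\ref{cor1} are proved in
\S\ref{sec3}. The examples of Theorem~\ref{thm2}, on which the main proof does
not depend, are treated in \S\ref{sec4}.

\section{Variational principles}\label{sec2}

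We write $\n$ for the gradient in $x\in M$ and $\tilde\n=(\n,\pa_y)$ for the
gradient on $M_\eps$. The space $H^1(M,f)$ consists of all
$w\in H^1_{\rm loc}(M)$ with $\int_M(w^2+|\n w|^2)f<\infty$. We define
$H^1(Z,f)$ in the same way on the cylinder $Z=M\times(0,1)$, with points
$(x,t)$. No boundary values are prescribed, which is the variational form of
the Neumann condition. For $a>0$, consider the Rayleigh quotients
\[
R_M(w)=\frac{\int_M|\n w|^2f}{\int_Mw^2f},\quad
R_\eps(u)=\frac{\int_{M_\eps}|\tilde\n u|^2}{\int_{M_\eps}u^2},\quad
R_Z(v)=\frac{\int_Z\big(|\n v|^2+\frac{a}{\pi^2}v_t^2\big)f}{\int_Zv^2f}
\]
on $H^1(M,f)$, $H^1(M_\eps)$ and $H^1(Z,f)$. The last one describes a cylinder
of height $\pi/\sqrt a$, rescaled to height one.

By the min-max principle \cite[\S4.5]{Da}, the $k$th eigenvalue of such a
quotient $R$, counted from $k=0$ with multiplicity, is
\begin{equation}\label{minmax}
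\mu_k(R)=\inf_{\dim V=k+1}\ \sup_{0\ne u\in V}R(u),
\end{equation}
where $V$ runs over subspaces of the domain of $R$. Thus $\mu_k=\mu_k(R_M)$
and $\mu_k(\eps)=\mu_k(R_\eps)$. An injective linear map $T$ from the domain
of $R$ to that of $R'$ preserves dimensions, so for such a map
\begin{equation}\label{compare}
R'(Tu)\le K\,R(u)\ \text{ for all }u\ne0
\quad\Longrightarrow\quad \mu_k(R')\le K\,\mu_k(R).
\end{equation}

\begin{prop}\label{prop1}
The eigenvalues of $R_Z$ are $\mu_i+aj^2$, for $i,j\ge0$. In particular, if
$a=\mu_k>0$, then $\mu_k(R_Z)=\mu_k$.
\end{prop}

\begin{proof}
Let $\{\psi_i\}$ be an orthonormal basis of $L^2(M,f)$ with $\psi_i$ an
eigenfunction for $\mu_i$. The functions $\psi_i(x)\cos(j\pi t)$ form an
orthogonal basis of $L^2(Z,f)$, and by Fubini's theorem they satisfy the weak
eigenvalue equation for $R_Z$ with eigenvalue $\mu_i+aj^2$. If $a=\mu_k$, all
eigenvalues with $j\ge1$ are at least $\mu_k$, so the list begins with
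$\mu_0,\dots,\mu_k$.
\end{proof}

\section{Eigenvalue convergence: An explicit estimate}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $w\in H^1(M,f)$, the function $u(x,y)=w(x)$ has $R_\eps(u)=R_M(w)$. Hence
$\mu_k(\eps)\le\mu_k$ by \eqref{compare}.

For the other inequality we may assume $\mu_k>0$, and we take $a=\mu_k$. Given
$u\in H^1(M_\eps)$, set
\[
v(x,t)=u\big(x,\eps tf(x)\big),\qquad (x,t)\in Z.
\]
The substitution $y=\eps tf(x)$ is a $C^1$ diffeomorphism from $Z$ onto
$M_\eps$. The chain rule gives $\n v=\n u+\eps t\,u_y\n f$ and
$v_t=\eps f u_y$, so by the Cauchy-Schwarz inequality
\begin{equation}\label{point}
|\n v|^2+\frac{\mu_k}{\pi^2}v_t^2
\le\big(1+\eps^2|\n f|^2\big)|\tilde\n u|^2
+\frac{\mu_k}{\pi^2}\eps^2f^2u_y^2
\le(1+C_k\eps^2)\,|\tilde\n u|^2 .
\end{equation}
Since $dy=\eps f\,dt$, we have $\int_{M_\eps}u^2=\eps\int_Zv^2f$, and
integrating \eqref{point} shows that $v\in H^1(Z,f)$ and
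$R_Z(v)\le(1+C_k\eps^2)R_\eps(u)$. The map $u\mapsto v$ is linear and
injective. By Proposition~\ref{prop1} and \eqref{compare},
\[
\mu_k=\mu_k(R_Z)\le(1+C_k\eps^2)\,\mu_k(\eps).\qedhere
\]
\end{proof}

\begin{remark}
The same computation with $a=1$ bounds $\mu_k(\eps)$ below by a constant
multiple of $\mu_k(R_Z)$, the constant being independent of $k$. Hence
$\mu_k(\eps)\to\infty$ as $k\to\infty$. So $M_\eps$ has discrete spectrum, and
the min-max values $\mu_k(\eps)$ are eigenvalues even if $M_\eps$ has cusps.
\end{remark}

\begin{remark}
Several directions may collapse at once. Let $\rho=f^{1/q}$ have bounded
gradient, and replace $M_\eps$ by
$\{(x,y)\in M\times\R^q\mid |y|<\eps\rho(x)\}$. Replace $(0,1)$ by the unit
ball of $\R^q$, and $\pi^2$ by the first positive Neumann eigenvalue $\nu$ of
that ball. The substitution $y=\eps\rho(x)t$ then gives \eqref{main} with
$C_k=\sup_M(|\n\rho|^2+\mu_k\rho^2/\nu)$.
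\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The function $\phi_1$ is smooth up to the boundary, so $f$ and $|\n f|$ are
bounded. It remains to recall why $\mu_{k-1}=\lambda_k-\lambda_1$
(cf.\ \cite{SWYY}). For $w\in C_c^\infty(M)$, integration by parts gives
\[
\int_M|\n(w\phi_1)|^2-\lambda_1\int_M(w\phi_1)^2=\int_M|\n w|^2f .
\]
Moreover, $C_c^\infty(M)$ is dense in $H^1(M,f)$. Indeed, bounded functions are
dense by truncation. They can be cut off at distance $\delta$ from $\pa M$,
with an error tending to zero, because $f=O(\delta^2)$ there, and then
mollified. Hence the unitary map $w\mapsto w\phi_1$ from $L^2(M,f)$ to $L^2(M)$
takes $H^1(M,f)$ onto $H^1_0(M)$ and shifts the spectrum by $\lambda_1$.
\end{proof}

\section{The exponent and the weight}\label{sec4}

In this section $f$ is positive, bounded and $C^1$ on $M$, and $\Delta_\phi$
has discrete spectrum, but $\n f$ may be unbounded. We use trial functions
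quadratic in $y$, of the kind found in \cite[\S5]{LR}.

\begin{prop}\label{prop2}
Let $\psi$ be an eigenfunction for $\mu_1$ with $\int_M\psi f=0$ and
$\int_M\psi^2f=1$. Then
\[
\liminf_{\eps\to0}\frac{\mu_1-\mu_1(\eps)}{\eps^2}
\ge\frac13\int_M(\n f\cdot\n\psi)^2f,
\]
whether or not the integral is finite.
\end{prop}

\begin{proof}
Fix $h\in C^1_c(M)$ and let $u=\psi+\frac12y^2h$. The mean $m$ of $u$ over
$M_\eps$ is $O(\eps^2)$, and integration in $y$ gives
\begin{align*}
\frac1\eps\int_{M_\eps}(u-m)^2
&=1+\frac{\eps^2}3\int_M\psi hf^3+O(\eps^4),\\
\frac1\eps\int_{M_\eps}|\tilde\n u|^2
&=\mu_1+\frac{\eps^2}3\int_M(\n\psi\cdot\n h+h^2)f^3+O(\eps^4).
\end{align*}
Taking $V={\rm span}\{1,u\}$ in \eqref{minmax}, we get
\[
\mu_1(\eps)\le\mu_1+\frac{\eps^2}3
\int_M\big(\n\psi\cdot\n h-\mu_1\psi h+h^2\big)f^3+O(\eps^4).
\]
Put $p=\n f\cdot\n\psi$ and $z=fh$. The weak equation for $\psi$, tested
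against $f^2h$, reads
\[
\int_M(\n\psi\cdot\n h-\mu_1\psi h)f^3=-2\int_Mpzf .
\]
The lower limit in question is therefore at least
$\frac13\int_M(2pz-z^2)f$. Here $z\in C^1_c(M)$ is arbitrary and
$p\in L^2_{\rm loc}(M)$, so the supremum over $z$ is $\frac13\int_Mp^2f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In both cases $1\le f\le3$, so $H^1(M,f)=H^1(0,1)$ and $\Delta_\phi$ has
discrete spectrum. In case (a), $f'\psi'\not\equiv0$, and
Proposition~\ref{prop2} gives the claim.

In case (b), $\psi$ is continuous on $[0,1]$, and its weak equation gives
\[
f(x)\psi'(x)=-\mu_1\int_0^x\psi f,\qquad \mu_1>0.
\]
If $\psi(0)=0$, Gronwall's inequality would force $\psi\equiv0$. So
$\psi(0)\ne0$, and $|\psi'(x)|\ge cx$ near $0$ for some $c>0$. On the other
hand,
\[
xf'(x)=x\sin(x^{-2})-2x^{-1}\cos(x^{-2})
\]
is not square integrable near $0$, because
\[
\int_0^1x^{-2}\cos^2(x^{-2})\,dx=\frac12\int_1^\infty s^{-1/2}\cos^2s\,ds
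=\infty .
\]
Thus $\int_0^1(f'\psi')^2f=\infty$, and Proposition~\ref{prop2} applies again.

Finally, $\mu_1(\eps)$ is a genuine eigenvalue in case (b). Fix $\eps$. The
one-dimensional Sobolev inequality on the fibers bounds $\int u^2$ over the
strip $\eps(f-\delta)<y<\eps f$ by $C\delta\|u\|^2_{H^1(M_\eps)}$, for
$0<\delta<1$. Since $f$ is uniformly continuous, the rest of $M_\eps$ lies in
a Lipschitz subdomain, where Rellich's theorem holds. Hence $H^1(M_\eps)$
embeds compactly in $L^2(M_\eps)$.
\end{proof}

\end{document}
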